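\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Vp}[1]{V_{+}^{(#1)}}
\newcommand{\Vm}[1]{V_{-}^{(#1)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Consensus on Dynamic Stochastic Block Models:\\ Short Proofs and a Narrower Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
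Wang, Wei and Zhang studied majority dynamics on stochastic block models whose blocks follow the current opinions. Their main theorem locates, to second order, the transition between halting and fast consensus in the \emph{non-Markovian model}. We give a short elementary proof, in which one tail estimate and one deterministic recursion replace graph enumeration and the day-by-day analysis. The proof also narrows the critical window to $O(\sqrt{n/\log n})$. For the \emph{Markovian model}, we derive their power-of-one theorem from a termwise comparison of two binomial sums.
\end{abstract}

\section{Introduction}

A consensus protocol is a local rule meant to bring all agents of a network to the same opinion. In \emph{majority dynamics}, every agent repeatedly adopts the opinion that is most common among its neighbors; see \cite{MT} for a survey. Two lines of work on random networks are relevant here.

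\begin{enumerate}[(a)]
\item \emph{Static graphs}. The network is a single sample of $\mathsf G(n,p)$. For constant $p$, a bounded initial lead already favors the larger camp \cite{TV,BD}, and Sah and Sawhney \cite{SS} showed that a lead of one suffices. For sparser graphs, see \cite{BCOTT,GS}.

\item \emph{Graphs that follow the opinions}. Wang, Wei and Zhang \cite{WWZ} let agents who agree be linked more often than agents who disagree, and redraw the links as the opinions move. If all links are redrawn every day, a lead of one again gives a uniform advantage. If only the links of agents who change opinion are redrawn, the process halts unless the lead exceeds an explicit threshold of linear size. Dumitriu, Ju and Wang \cite{DJW} studied consensus times in a sparse version of the first model.
\end{enumerate}

This paper gives simpler proofs of both theorems of \cite{WWZ}, at full strength. The only estimates that we quote are Hoeffding's inequality, the de Moivre--Laplace formula for a single binomial probability, and the asymptotics of the normal tail.

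\subsection{Models}

Fix constants $0<q<p\le1$. Let $n$ and $\Delta=\Delta_n$ be positive integers, and put $N=2n+\Delta$. On day $t\ge0$ there is a graph $G_t=([N],E_t)$, and each vertex $v$ has an opinion $W_v^{(t)}\in\{\pm1\}$. The two camps are denoted by $\Vp t$ and $\Vm t$. Initially $|\Vp0|=n+\Delta$ and $|\Vm0|=n$.

\begin{definition}[Majority dynamics]
The \emph{field} at $v$ on day $t$ is
\[
F_t(v):=\sum_{u:\,uv\in E_t}W_u^{(t)}.
\]
The next opinion $W_v^{(t+1)}$ is the sign of $F_t(v)$ if $F_t(v)\ne0$, and is $W_v^{(t)}$ if $F_t(v)=0$.
\end{definition}

\begin{definition}[The two models of \cite{WWZ}]
To \emph{draw} a pair $uv$ on day $t$ is to put it in $E_t$, using fresh independent randomness, with probability $p$ if $W_u^{(t)}=W_v^{(t)}$ and with probability $q$ otherwise. All pairs are drawn on day $0$. On each day $t\ge1$:
\begin{enumerate}[(i)]
\item (\emph{Markovian model}). All pairs are drawn again.
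\item (\emph{Non-Markovian model}). A pair is drawn again if it contains a vertex $v$ with $W_v^{(t)}\ne W_v^{(t-1)}$. Every other pair keeps its state from $G_{t-1}$.
\end{enumerate}
\end{definition}

\subsection{Main Results}

\begin{definition}[Outcomes]
Let $\sP_t:=\{|\Vp t|=N\}$, so that $\sP_t\subseteq\sP_{t+1}$. Let $\sP:=\bigcup_t\sP_t$ be the event that $+$ wins, and let $\sM$ be the corresponding event for $-$. The dynamics \emph{halts} if the opinions are eventually constant in time and neither side has won.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{WWZ}}]\label{thm:1}
In the Markovian model:
\begin{enumerate}[(i)]
\item There is $L=L(p,q)>0$ such that $\P(\sP)\ge\frac12+\frac1L$ for all $n,\Delta\ge1$.
\item If $\Delta_n\to\infty$, then $\P(\sP)\to1$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{WWZ} concerns the non-Markovian model. To state it, put
\[
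H:=\frac{\sqrt{p(2-p-q)}}{q},\qquad
\Delta^*:=\frac{p-q}{q}\,n-H\sqrt{n\log n},\qquad
\ell:=\sqrt{\frac n{\log n}}.
\]

\begin{theorem}[{\cite[Theorem 2]{WWZ}}]\label{thm:2}
In the non-Markovian model, the following hold for all fixed $\varepsilon,\delta>0$ and every sufficiently large constant $L=L(p,q)$.
\begin{enumerate}[(i)]
\item If $\Delta\le\Delta^*-\varepsilon\ell\log\log n$, then the dynamics halts with probability tending to $1$.
\item If $\Delta\ge\frac{p-q}{q}n+L\sqrt{n\log n}$, then $\P(\sP_1)\to1$.
\item If $\Delta\ge\Delta^*+\delta\sqrt{n\log n}$, then $\P(\sP_2)\to1$.
\item If $\Delta\ge\Delta^*+\varepsilon\ell\log\log n$, then $\P(\sP_3)\to1$.
\item For every sequence $\Delta_n\in\N$, we have $\P(\sM)\to0$.
\end{enumerate}
\end{theorem}

It is easier to prove a stronger statement, in which (ii)--(iv) become one assertion. Write $\log_k$ for the $k$-fold iterated logarithm, and $\log^*n$ for the least $k$ with $\log_kn\le1$.

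\begin{theorem}\label{thm:3}
There is $L=L(p,q)$ such that, for every sequence $\Delta_n\in\N$, the non-Markovian model has the following properties with probability tending to $1$.
\begin{enumerate}[(a)]
\item No vertex ever changes from $+$ to $-$.
\item If $\Delta\le\Delta^*-L\ell$, then the dynamics halts, and at most $\ell$ vertices change opinion.
\item If $\Delta\ge\Delta^*+L\ell\max\{1,\log_kn\}$ for some $1\le k\le\log^*n$, then $\sP_k$ occurs.
\end{enumerate}
\end{theorem}

Taking $k=\log^*n$ shows that the transition takes place within $L\ell$ of $\Delta^*$. Theorem \ref{thm:2} places it within $o(\ell\log\log n)$.

\subsection{Notation and organization of the paper}

We write $d_t(v,A)$ for the number of neighbors of $v$ in the set $A$ in $G_t$. Let $\F_t$ be the $\sigma$-algebra generated by $G_0,\dots,G_{t-1}$; it determines the opinions on day $t$. Binomial variables in the same expression are independent. Implicit constants depend only on $p$ and $q$, and $a\asymp b$ means that $a/b$ lies between two positive constants.

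Section \ref{sec:strategy} describes the arguments and their sources. Section \ref{sec:pre} proves three lemmas, and Section \ref{sec:proofs} proves the theorems. Section \ref{sec:end} mentions two questions.

\section{Proof Strategies}\label{sec:strategy}

\subsection{Markovian model}

Put $\rho:=(1-p)/(1-q)<1$. The expected number of vertices leaving the larger camp is at most $\rho$ times the expected number joining it, whatever the sizes of the camps (Lemma \ref{lem:flow}). The decisions of the vertices are dependent, but each edge affects only two of them. Finner's inequality \cite{Finner} therefore lets us bound exponential moments as if they were independent, at the cost of a factor $2$. It follows that $\rho^{D_t/4}$ is a supermartingale as long as the lead $D_t$ is positive.

This replaces the asymptotics of transition probabilities, the embedded gambler's ruin, and the separate treatment of linear leads in \cite{WWZ}. For part (i) we keep their observation that two vertices rarely leave the majority on the same day. An asymptotic comparison of the two expected flows, and concentration based on each edge being read twice, were used for the sparse model in \cite{DJW}. The comparison here is an exact inequality that needs no tail estimates.

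\subsection{Non-Markovian model}

Call a vertex that changes from $-$ to $+$ a \emph{convert}. Fix a \emph{core} of $\lfloor n+\Delta^*\rfloor$ positive vertices, and give each negative vertex a \emph{threshold}: its initial number of negative neighbors minus its number of neighbors in the core. Any further positive vertex, whether initially positive or a convert, is joined to a given negative vertex with probability $q$. Hence $\Delta$ only sets the starting point of the process, and the thresholds have a single distribution that does not involve $\Delta$.

For a constant $\tau$, the number of thresholds below $y\ell$ is of order $\ell e^{y/\tau}$. So the surplus of positive vertices over the core, measured in suitable units, is exponentiated each day until it reaches $\log n$. At that point it overcomes every threshold. If the positive camp is instead smaller than the core, the same estimate confines all converts to a small set.

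We take three ideas from \cite{WWZ}: positive vertices stay positive (their Proposition 4.1), converts can be confined to a small set (their Lemma 4.2), and the fresh edges of converts drive the growth. All three are proved below. We do without the McKay--Wormald enumeration and its transfer lemma (their Section 3.1). Their four lemmas on tails and second moments (Lemmas 3.2--3.5) give way to Lemmas \ref{lem:finner} and \ref{lem:tail}, and the separate arguments for days one, two and three give way to one induction. Describing a cascade by iterating the counting function of thresholds goes back to Granovetter \cite{Gran}; see \cite{JLTV} for a related approach to bootstrap percolation.

\section{Preliminaries}\label{sec:pre}

\subsection{A substitute for independence}

The first bound below follows from a special case of Finner's inequality \cite{Finner}, and the second is a version of the read-$2$ Chernoff bound \cite{GLSS}. We include the proof.

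\begin{lemma}\label{lem:finner}
Consider a finite random graph with independent edges. For each vertex $v$, let $\xi_v$ be a real function of the states of the pairs containing $v$. Then
\begin{equation}\label{eq:finner}
\E\exp\Big(\frac12\sum_v\xi_v\Big)\le\exp\Big(\frac12\sum_v\big(\E e^{\xi_v}-1\big)\Big).
\end{equation}
If the $\xi_v$ are indicators and $Z=\sum_v\xi_v$, then
\begin{equation}\label{eq:conc}
\P\big(\tfrac12\E Z\le Z\le2\E Z\big)\ge1-2e^{-\E Z/16}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h_v=e^{\xi_v/2}$, and let $\E'$ denote the average over the state of one pair. At most two of the $h_v$ depend on that pair, so Cauchy--Schwarz gives $\E'\prod_vh_v\le\prod_v(\E'h_v^2)^{1/2}$. The new factor $(\E'h_v^2)^{1/2}$ has the same second moment as $h_v$, and depends only on the remaining pairs containing $v$. Treating all pairs in turn, we get $\E\prod_vh_v\le\prod_v(\E h_v^2)^{1/2}$. Now \eqref{eq:finner} follows from $x\le e^{x-1}$.

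For indicators, apply \eqref{eq:finner} to $(\xi_v)$ and to $(-\xi_v)$. With $\mu=\E Z$, Markov's inequality gives
\[
\P(Z>2\mu)\le e^{-\mu+(e-1)\mu/2},\qquad \P(Z<\mu/2)\le e^{\mu/4-(1-1/e)\mu/2}.
\]
Both bounds are at most $e^{-\mu/16}$.
\end{proof}

\subsection{Estimates for binomial distributions}

We use two classical facts. Hoeffding's inequality \cite{Hoeffding} states that if $Z$ is a sum of $k$ independent variables, each confined to an interval of length $1$, then
\begin{equation}\label{eq:hoeff}
\P\big(\pm(Z-\E Z)\ge x\big)\le e^{-2x^2/k}\qquad(x\ge0).
\end{equation}
The de Moivre--Laplace formula \cite[Section VII.3]{Feller} states that for fixed $r\in(0,1)$, uniformly over integers $j$ with $|j-kr|\le k^{3/5}$,
\begin{equation}\label{eq:dml}
\P(\Bin(k,r)=j)=\frac{1+o(1)}{\sqrt{2\pi kr(1-r)}}\exp\Big(-\frac{(j-kr)^2}{2kr(1-r)}\Big)\qquad(k\to\infty).
\end{equation}

Suppose that a vertex belongs to a camp of size $a$, the other camp has size $b$, and all pairs at the vertex are freshly drawn. Then it changes opinion with probability
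\[
\beta(a,b):=\P\big(\Bin(b,q)>\Bin(a-1,p)\big).
\]
If $a>b$ and $a+b=N$, then $(a-1)p-bq\ge(p-q)(N-1)/2$, so \eqref{eq:hoeff} gives
\begin{equation}\label{eq:eta}
\beta(a,b)\le\eta_N:=e^{-(p-q)^2(N-1)/2}.
\end{equation}

The next lemma is needed only for the Markovian model. Recall that $\rho=(1-p)/(1-q)$.

\begin{lemma}\label{lem:flow}
If $p<1$ and $a>b\ge1$, then $a\,\beta(a,b)\le\rho^{a-b}\,b\,\beta(b,a)$.
\end{lemma}

\begin{proof}
Let the two binomial variables take the values $i$ and $j-1$. Since $a\binom{a-1}{j-1}=j\binom aj$,
\[
a\,\beta(a,b)=\sum_{1\le j\le i}j\binom aj\binom bi\,p^{j-1}q^i\,(1-p)^{a-j}(1-q)^{b-i}.
\]
Exchange $a$ and $b$ in each term. The product of powers is divided by $\rho^{a-b}$. The product of binomial coefficients does not decrease: it was $0$ if $i>b$, and for $j\le i\le b$ we have $\binom aj\binom bi\le\binom bj\binom ai$, because $\binom bi/\binom ai=\prod_{s=0}^{i-1}\frac{b-s}{a-s}$ decreases in $i$.
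\end{proof}

For the non-Markovian model we need the tail of one distribution. Let $n$ be large, and put
\[
\tau:=qH=\sqrt{p(2-p-q)},\qquad m:=\lfloor n+\Delta^*\rfloor=\frac{pn-\tau\sqrt{n\log n}}q+O(1).
\]

\begin{lemma}\label{lem:tail}
Let $S=\Bin(n-1,p)-\Bin(m,q)$. Uniformly for $|x|\le\sqrt n$,
\[
n\,\P(S<x)\asymp\ell\,e^{x/(\tau\ell)}.
\]
\end{lemma}

\begin{proof}
The mean and variance of $S$ are
\begin{equation}\label{eq:moments}
\mu=\tau\sqrt{n\log n}+O(1),\qquad\sigma^2=\tau^2n+O(\sqrt{n\log n}).
\end{equation}
Compare $\Bin(k,r)$ with the integer part of a normal variable of the same mean and variance. In the range of \eqref{eq:dml}, the normal density varies by a factor $1+o(1)$ on $[j,j+1]$, so the two laws have the same point masses up to a factor $1+o(1)$. Outside that range both have total mass $O(k^{-2})$, by \eqref{eq:hoeff} and the normal tail. For $r=1$ the two laws are the same point mass.

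We may therefore replace the two binomials in $S$ by independent rounded normal variables. This changes $\P(S<x)$ by a factor $1+o(1)$ and an additive error $O(n^{-2})$. Undoing the rounding moves their difference by at most $1$. So, up to these errors, $\P(S<x)$ lies between the two values of $\P(\mathcal N(0,1)>z)$ at
\[
z=\frac{\mu-x\pm1}{\sigma}=\sqrt{\log n}-\frac{x}{\tau\sqrt n}+O\Big(\frac{\log n}{\sqrt n}\Big).
\]
Here $z\sim\sqrt{\log n}$ and $z^2/2=\frac12\log n-x/(\tau\ell)+O(1)$. Hence
\[
\P(\mathcal N(0,1)>z)\asymp\frac{e^{-z^2/2}}z\asymp\frac{e^{x/(\tau\ell)}}{\sqrt{n\log n}}=\frac{\ell}{n}\,e^{x/(\tau\ell)}.
\]
This is $n^{-1/2+o(1)}$, so the additive error is negligible.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Monotonicity in the two models}

Consider first the non-Markovian model. For $t\ge1$, let $C_t:=\Vm{t-1}\cap\Vp t$ be the set of converts of day $t$. If no vertex changes from $+$ to $-$ on day $t$, then
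\begin{equation}\label{eq:step}
F_t(v)-F_{t-1}(v)=d_{t-1}(v,C_t)+d_t(v,C_t)\ge0\qquad\text{for all }v\notin C_t.
\end{equation}
Indeed, $v$ loses its old neighbors in $C_t$, which were negative, and gains its new neighbors in $C_t$, which are positive. Its other neighbors and their opinions are unchanged.

\begin{proposition}\label{prop:noback}
In the non-Markovian model, the probability that some vertex ever changes from $+$ to $-$ is at most $N\eta_N$.
\end{proposition}

\begin{proof}
Let $s(v)\ge0$ be the first day on which $v$ is positive. Call $v$ \emph{bad} if $s(v)<\infty$, the opinion $+$ has a strict majority on day $s(v)$, and $F_{s(v)}(v)<0$. On the event $\{s(v)=t\}\in\F_t$, all pairs at $v$ are drawn on day $t$. Thus \eqref{eq:eta} gives $\P(v\text{ is bad})\le\sum_t\P(s(v)=t)\,\eta_N\le\eta_N$.

Suppose that the earliest change from $+$ to $-$ occurs on day $t+1$, at a vertex $v$. Through day $t$ the positive camp has only grown, so it has a strict majority on day $s(v)\le t$. By \eqref{eq:step}, $F_{s(v)}(v)\le F_t(v)<0$. Hence $v$ is bad, and a union bound finishes the proof.
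\end{proof}

Now consider the Markovian model with $N\ge3$ fixed. The lead $D_t:=|\Vp t|-|\Vm t|$ is a Markov chain. Let $w(j)$ be the probability that $+$ wins from lead $j$. By symmetry, $-$ wins from lead $j$ with probability $w(-j)$. We will use the following observation:
\begin{equation}\label{eq:complete}
\P(G_t\text{ is complete}\mid\F_t)\ge q^{N^2},\quad\text{and on a complete graph a strict majority wins in one day.}
\end{equation}

\begin{proposition}\label{prop:w}
Let $p<1$. Then $w$ is nondecreasing, $w(j)+w(-j)=1$, and $w(j)\ge\frac12+\frac12q^{N^2}$ for $j>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:complete}, consensus can be reached from every nonzero lead. From lead $0$, the graph whose only edges join one negative vertex to two positive vertices has positive probability, and produces lead $-2$. Since the chain is finite, consensus is reached almost surely. Thus $w(j)+w(-j)=1$.

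Couple all initial configurations by taking, each day, independent uniform variables $U_{uv}\in[0,1]$. Join $u$ and $v$ if they agree and $U_{uv}\le p$, or if they disagree and $U_{uv}\le q$. The contribution of $u$ to the field at $v$ is nondecreasing in the opinion of $u$. It is also nondecreasing in the opinion of $v$: as $p>q$, making $v$ positive can only add positive neighbors and remove negative ones. So the coupling preserves the coordinatewise order of configurations, and $w$ is nondecreasing.

Finally, start two ordered configurations with leads $j>0$ and $-j$. If all $U_{uv}\le q$ on day $0$, then $+$ wins in the upper one and $-$ wins in the lower one. Hence $w(j)-w(-j)\ge q^{N^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

If $p=1$, no vertex can leave a strict majority, and \eqref{eq:complete} gives $\P(\sP)=1$. Assume $p<1$, and let $T:=\inf\{t:D_t\le0\}$. Let $f_t$ and $g_t$ be the expected numbers, given $\F_t$, of vertices that respectively leave and join the positive camp on day $t+1$. By Lemma \ref{lem:flow},
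\begin{equation}\label{eq:fg}
f_t\le\rho\,g_t\qquad\text{for }t<T.
\end{equation}
(Both sides vanish once $+$ has won.)

\medskip\noindent\emph{Part (ii).}
Given $\F_t$, apply \eqref{eq:finner} with $\xi_v=\frac12\big(W_v^{(t+1)}-W_v^{(t)}\big)\log\rho$. For $t<T$, it yields
\[
\E\big[\rho^{(D_{t+1}-D_t)/4}\,\big|\,\F_t\big]\le\exp\Big(\tfrac12(\rho^{-1}-1)(f_t-\rho g_t)\Big)\le1.
\]
So $\rho^{D_{t\wedge T}/4}$ is a nonnegative supermartingale, and it is at least $1$ from time $T$ on. Consequently,
\begin{equation}\label{eq:T}
1-\P(\sP)=\P(\sM)\le\P(T<\infty)\le\rho^{\Delta/4},
\end{equation}
which proves (ii).

\medskip\noindent\emph{Part (i).}
We first show that the lead is unlikely to jump below $-1$ at time $T$. Condition on $\F_t$ with $t<T$, and put $\beta=\beta(|\Vp t|,|\Vm t|)$. Given the state of the pair $uv$, two positive vertices $u,v$ change opinion independently, each with probability $\beta_0$ if the edge is absent and $\beta_1\le\beta_0$ if it is present. As $\beta=(1-p)\beta_0+p\beta_1$, both change with probability
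\[
(1-p)\beta_0^2+p\beta_1^2\le\beta_0\beta\le\frac{\beta^2}{1-p}.
\]
By a union bound and \eqref{eq:eta}, two or more positive vertices change with probability at most $f_t^2/(1-p)\le N\eta_Nf_t/(1-p)$.

Before time $T$, the process $|\Vp t|\in[0,N]$ has drift $g_t-f_t\ge(\rho^{-1}-1)f_t$, by \eqref{eq:fg}. Hence $\E\sum_{t<T}f_t=O(N)$. To pass from $D_{T-1}\ge1$ to $D_T\le-2$, at least two positive vertices must change. Therefore
\[
\P(T<\infty,\ D_T\le-2)=O(N^2\eta_N).
\]

If instead $D_T\ge-1$, then $-$ goes on to win with probability $w(-D_T)\le w(\Delta)$, by the strong Markov property and Proposition \ref{prop:w}. Together with \eqref{eq:T}, this gives
\[
1-w(\Delta)=\P(\sM)\le\rho^{\Delta/4}w(\Delta)+O(N^2\eta_N),
\]
and so
\[
\P(\sP)=w(\Delta)\ge\frac1{1+\rho^{1/4}}-O(N^2\eta_N).
\]
Since $\rho<1$, this proves (i) when $N\ge N_0(p,q)$. When $N<N_0$, Proposition \ref{prop:w} gives $\P(\sP)\ge\frac12+\frac12q^{N_0^2}$. \qed

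\subsection{Proof of Theorems \ref{thm:2} and \ref{thm:3}}

Let $n$ be large. We choose a deterministic core $K$ of exactly $m$ vertices, and a set $C_0$, as follows.
\begin{itemize}
\item \emph{Surplus case}: $n+\Delta\ge m$. Take any $K\subseteq\Vp0$ of size $m$, and let $C_0:=\Vp0\setminus K$.
\item \emph{Deficit case}: $n+\Delta<m$. Let $C_0$ consist of $m-n-\Delta$ dummy vertices, and let $K:=\Vp0\cup C_0$. Join each dummy to each vertex of $\Vm0$ independently with probability $q$. These edges are counted by $d_0$, but have no effect on the fields or the dynamics.
\end{itemize}
Define the threshold of $v\in\Vm0$, and the counting function of the thresholds, by
\[
S_v:=d_0(v,\Vm0)-d_0(v,K),\qquad R(x):=\#\{v\in\Vm0:S_v<x\}.
\]
For every $\Delta$, each $S_v$ has the law of $S$ in Lemma \ref{lem:tail}. Moreover,
\begin{equation}\label{eq:F0}
F_0(v)=-S_v\pm d_0(v,C_0),
\end{equation}
with the plus sign in the surplus case and the minus sign in the deficit case.

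\begin{lemma}\label{lem:good}
There is $M=M(p,q)\ge1$ such that the following hold with probability $1-o(1)$, uniformly in $\Delta$.
\begin{enumerate}[(E1)]
\item No vertex ever changes from $+$ to $-$.
\item $d_t(v,C_t)\ge\frac q2|C_t|-3\log n$ for all $0\le t\le n$ and $v\in\Vm0\cap\Vm t$.
\item $M^{-1}\ell e^{x/(\tau\ell)}\le R(x)\le M\ell e^{x/(\tau\ell)}$ for all $|x|\le\sqrt n$.
\item $S_v<M\ell\log n$ for all $v\in\Vm0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(E1) follows from Proposition \ref{prop:noback}.

(E2) Given $\F_t$, for $v\in\Vm t$ the variable $d_t(v,C_t)$ is $\Bin(k,q)$ with $k=|C_t|$. Since $\E e^{-\Bin(k,q)}=(1-q+q/e)^k\le e^{-qk/2}$, Markov's inequality shows that the bound fails with probability at most $n^{-3}$. There are at most $n(n+1)$ choices of $(v,t)$.

(E3) By Lemma \ref{lem:tail}, $\E R(x)\asymp\ell e^{x/(\tau\ell)}=n^{1/2+o(1)}$. The event $\{S_v<x\}$ depends only on pairs containing $v$, so \eqref{eq:conc} applies to $R(x)$. As $R(x)=R(\lceil x\rceil)$, a union bound over $O(\sqrt n)$ values of $x$ suffices.

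(E4) Each $S_v$ has at most $2n/q$ summands, so \eqref{eq:hoeff} gives $\P\big(S_v\ge\E S_v+\sqrt{(2/q)n\log n}\big)\le n^{-2}$. Now use \eqref{eq:moments}, the identity $\sqrt{n\log n}=\ell\log n$, and a union bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Assume (E1)--(E4); the rest of the argument is deterministic. Part (a) is (E1). Fix $L\ge1$ so large that $\lambda:=qL/3$ satisfies
\begin{equation}\label{eq:L}
\lambda\ge M\qquad\text{and}\qquad e^{(\lambda-2)/\tau}\ge eML.
\end{equation}
Let $A_t:=C_1\cup\dots\cup C_t$, a disjoint union, with $A_0=\emptyset$. Summing \eqref{eq:step} gives
\begin{equation}\label{eq:sandwich}
\sum_{s=1}^td_s(v,C_s)\le F_t(v)-F_0(v)\le2|A_t|\qquad\text{for all }v\in\Vm t.
\end{equation}

\smallskip\noindent\emph{Part (b).}
This is the deficit case, with $|C_0|\ge L\ell-1$. By \eqref{eq:F0} and (E2), $F_0(v)\le-S_v-\lambda\ell$ for all $v\in\Vm0$. Let
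\[
Q:=\{v\in\Vm0:S_v<(2-\lambda)\ell\}.
\]
By (E3) and \eqref{eq:L}, $|Q|\le M\ell e^{(2-\lambda)/\tau}\le\ell$. If $A_t\subseteq Q$ and $v\in C_{t+1}$, then \eqref{eq:sandwich} gives
\[
0<F_t(v)\le-S_v-\lambda\ell+2\ell,
\]
so $v\in Q$. By induction, every convert lies in $Q$. Thus there are at most $\ell<n$ changes of opinion in total, and the dynamics halts.

\medskip\noindent\emph{Part (c).}
This is the surplus case, with $|C_0|\ge\Delta-\Delta^*$. Measure the surplus on day $t$ by
\[
y_t:=\frac{|C_0|+|A_t|}{L\ell},\qquad\text{so that}\qquad y_t\ge y_0\ge\max\{1,\log_kn\}.
\]
Let $t<k$; note that $k\le\log^*n\le\log n$. By \eqref{eq:F0}, \eqref{eq:sandwich} and (E2), every $v\in\Vm t$ satisfies
\[
F_t(v)\ge-S_v+\frac q2L\ell y_t-3(t+1)\log n\ge-S_v+\lambda\ell y_t.
\]
So a vertex of $\Vm0$ with $S_v<\lambda\ell y_t$ either has converted by day $t$ or converts on day $t+1$:
\begin{equation}\label{eq:grow}
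\{v\in\Vm0:S_v<\lambda\ell y_t\}\subseteq A_{t+1}.
\end{equation}
Put $y:=\min\{y_t,\log\log n\}$. Then $y\ge1$ and $\lambda\ell y\le\sqrt n$, so \eqref{eq:grow}, (E3) and \eqref{eq:L} yield
\[
y_{t+1}\ge\frac{R(\lambda\ell y)}{L\ell}\ge\frac{e^{\lambda y/\tau}}{ML}\ge e^y=\min\{e^{y_t},\log n\}.
\]
By induction, $y_t\ge\log_{k-t}n$ for $0\le t\le k-1$. In particular, $y_{k-1}\ge\log n$. Since $\lambda\ge M$, (E4) and \eqref{eq:grow} now give $A_k=\Vm0$. That is, $\sP_k$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We apply Theorem \ref{thm:3}. Part (v) follows from (a), and part (i) follows from (b) because $\varepsilon\log\log n\ge L$ for large $n$. Parts (ii), (iii) and (iv) follow from (c) with $k=1,2,3$, respectively. Indeed, $\sqrt{n\log n}=\ell\log n$ and $\Delta^*\le\frac{p-q}qn$, while $\delta\log n\ge L\log_2n$ and $\varepsilon\log_2n\ge L\log_3n$ for large $n$.
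\end{proof}

\section{Concluding Remarks}\label{sec:end}

We end with two questions that the arguments above leave open.

First, the two sides of \eqref{eq:sandwich} differ by a constant factor, so we obtain no information when $|\Delta-\Delta^*|<L\ell$. Heuristically, \eqref{eq:step} says that each convert raises the field of a negative vertex by about $p+q$. This suggests a sharp transition at $\Delta^*+c\ell$ for some constant $c=c(p,q)$, which we have not proved.

Second, the bound $\P(\sM)\le\rho^{\Delta/4}$ in \eqref{eq:T} involves no asymptotics, so it remains valid when $0<q<p<1$ depend on $n$. At the densities of order $(\log N)/N$ studied in \cite{DJW}, however, it requires a much larger lead than their result does. We used only $\rho^{a-b}\le\rho$ from Lemma \ref{lem:flow}, and it would be interesting to see how much of the sparse theory follows from the full inequality.

\end{document}
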